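\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Fact}[theorem]{Fact}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{Prob}[theorem]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\nes}{\mathrm{ne}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{A basis of $k$-noncrossing diagrams on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any integer $k\geq1$ and any compact oriented surface with nonempty boundary, we prove that the systems of curves with no $k+1$ mutually crossing lifts form a basis of the coordinate ring of the $\Sp(2k)$ character variety. Arcs between marked points are allowed. The case $k=1$ is the classical basis of simple multicurves, and the case of a disc is the basis of $(k+1)$-noncrossing arc diagrams. The same method gives an explicit basis, made of products of traces, for the invariants of any number of $k\times k$ matrices. As consequences, we enumerate $k$-noncrossing diagrams on surfaces and extend the symmetry of crossings and nestings to multisets of necklaces.
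\end{abstract}

\maketitle

\section{Introduction}

The theory of $k$-crossings in arc diagrams has a combinatorial side and an algebraic side. On the first, Chen, Deng, Du, Stanley and Yan~\cite{chen} encoded partitions and matchings by sequences of Young diagrams, so that the crossing number becomes the largest number of rows. Their encoding, together with its reformulation by Krattenthaler~\cite{kr}, underlies the enumeration of $3$-noncrossing partitions by Bousquet-M\'elou and Xin~\cite{bx}. It is also the background to the Euler transformation identity of Lin and Kim~\cite{lk} between usual and enhanced $k$-noncrossing partitions. On the second side, the $(k+1)$-noncrossing arc diagrams form a basis of the invariants of the symplectic group $\Sp(2k)$~\cite{su,jw,rw}. All these results concern diagrams drawn in a disc. Noncrossing diagrams, in contrast, give a basis on every surface~\cite{bu,ps}.

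In this paper we show that the same holds for every $k$. Let $V=\C^{2k}$ carry a symplectic form $\omega$, and put $G=\Sp(V)$. Let $\Sigma$ be a compact connected oriented surface with nonempty boundary and $m\geq0$ marked points on the boundary. Its fundamental group $F$ is free of rank $r=1-\chi(\Sigma)$. Consider the ring
$$
R=\C[\mathrm{Hom}(F,G)\times V^m]^G=\C[G^r\times V^m]^G
$$
of invariant polynomial functions of a representation $\rho$ and of one vector $v_p$ for each marked point $p$. For $m=0$ this is the coordinate ring of the character variety. A {\em diagram} $D$ is a finite multiset of closed curves $w$ and of arcs $(p,w,q)$, and it defines the function
$$
f_D=\prod_{w\in D}\tr\rho(w)\prod_{(p,w,q)\in D}\omega(v_p,\rho(w)v_q).
$$
Reversing an arc changes only the sign of $f_D$. The crossing number $\cro(D)$ is the largest number of mutually crossing lifts of $D$ in the universal cover.

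\begin{theorem}\label{thm:main}
For every $k\geq1$ and every $\Sigma$ as above, the functions $f_D$ with $\cro(D)\leq k$ form a basis of $R$.
\end{theorem}

The condition $\cro(D)\leq k$ is topological, so the mapping class group permutes this basis up to sign. To make the statement precise, we need some definitions.

Cut $\Sigma$ along $r$ disjoint arcs into a disc $\Delta$. The boundary of $\Delta$ carries $2r+m$ {\em gates}: the marked points, and the {\em sides} $x_1^{\pm1},\dots,x_r^{\pm1}$ left by the cuts. The $x_i$ generate $F$ freely. The universal cover is a tree of discs $g\Delta$, $g\in F$, in which side $h$ of $g\Delta$ is glued to side $h^{-1}$ of $gh\Delta$.

\begin{Def}[Closed curves and arcs]
A {\em closed curve} is a nonempty cyclically reduced word, up to rotation and inversion. It is {\em primitive} if it is not a proper power. An {\em arc} is a triple $(p,w,q)\neq(p,1,p)$ of two marked points and a reduced word, identified with $(q,w^{-1},p)$. A curve makes one {\em passage} through $\Delta$ between any two consecutive symbols.
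\end{Def}

Let $d_i(D)$ be the number of letters $x_i^{\pm1}$ in $D$, let $e_p(D)$ be the number of arc ends at $p$, and put $|D|=\sum_i d_i(D)+\sum_p e_p(D)$.

\begin{Def}[Ends and lines]
An {\em end} is an infinite reduced word, or a finite reduced word followed by a marked point. The {\em lines} of a primitive closed curve $\gamma$ are the pairs of ends $\{g\gamma^{\infty},g\gamma^{-\infty}\}$, and those of an arc $(p,w,q)$ are the pairs $\{gp,gwq\}$, where $g\in F$. A power of $\gamma$ has the same lines as $\gamma$.
\end{Def}

The ends lie on the boundary circle of the compactified universal cover, and $F$ preserves their clockwise order. The ends that begin with a given string $u$ of gates form an interval $[u]$, called a {\em cylinder}. A line passes through $\Delta$ if its two ends begin with different gates.

We use some standard properties of free groups. No element of $F$ reverses a line. Two distinct lines never share an infinite end. The lines through $\Delta$ of an arc or a primitive closed curve correspond bijectively to its passages.

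\begin{Def}[Crossing number]
Two lines {\em cross} if their four ends are distinct and alternate on the circle. A {\em clique} of $D$ is a set of mutually crossing lines of $D$. A line of an arc has {\em weight} $1$, and a line of a primitive closed curve $\gamma$ has as weight the largest $j$ such that $\gamma^j\in D$. The {\em crossing number} $\cro(D)$ is the maximum total weight of a clique. We call $D$ {\em $k$-noncrossing} if $\cro(D)<k$.
\end{Def}

The weight reflects the fact that $\gamma^j$ has $j$ lifts along each of its lines, and these must cross one another. The {\em multiplicity} of a line is the total number of lifts of $D$ along it. Two crossing lines pass through a common disc $g\Delta$, so by the Helly property of subtrees every clique has a translate through $\Delta$.

\begin{example}
If $\Sigma$ is a disc, diagrams are loopless multigraphs on $m$ points, among them the arc diagrams of set partitions with their loops omitted, and $\cro$ is the usual crossing number. If $\Sigma$ is an annulus and $m=0$, Theorem~\ref{thm:main} says that the class functions on $G$ are freely generated by $\tr\rho(x^j)$ for $1\leq j\leq k$.
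\end{example}

Several cases of Theorem~\ref{thm:main} have earlier sources. For $k=1$ and $m=0$ it is due to Bullock~\cite{bu} and to Przytycki and Sikora~\cite{ps}. For the groups of rank two, including $\Sp(4)$, web bases were found by Kuperberg~\cite{ku} in the disc and by Sikora and Westbury~\cite{sw} on surfaces. Extending them to higher rank is a long-standing problem; see~\cite{gpp} for $\mathrm{SL}(4)$ in the disc. Fock and Goncharov~\cite{fg} and Goncharov and Shen~\cite{gs} index bases in arbitrary rank by tropical points rather than by curves, and bounds on mutually crossing geodesics appear in the work of Reid~\cite{re} on Hitchin components. To our knowledge, Theorem~\ref{thm:main} is new for all $k\geq3$ and $r\geq2$.

Our method also applies to the invariants of matrices under simultaneous conjugation. These are spanned by products of traces of {\em necklaces}, that is, of cyclic words in the ordered letters $x_1<\dots<x_r$~\cite{pr}. A {\em cut} of a primitive necklace is a position between two consecutive letters. Reading backward and forward from it gives two infinite words, its {\em past} and its {\em future}. Two cuts {\em cross} if the one with the lexicographically smaller past has the larger future.

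Let $D$ be a multiset of necklaces, and consider the cuts of their primitive roots $\gamma$. Let $\cro(D)$ be the maximum weight of a set of mutually crossing cuts, where a cut of $\gamma$ has as weight the largest $j$ with $\gamma^j\in D$. Let $\nes(D)$ be the maximum weight of a set of mutually noncrossing cuts, where now the weight is the number of members of $D$ that are powers of $\gamma$.

\begin{theorem}\label{thm:neck}
The products $\prod_{w\in D}\tr w(X_1,\dots,X_r)$ with $\cro(D)\leq k$ form a basis of the ring of $\GL(k)$-invariants of $r$ matrices of size $k\times k$. Moreover, $\cro$ and $\nes$ have a symmetric joint distribution on the multisets of necklaces with any given content.
\end{theorem}

When each letter occurs once, this is the classical basis of permutations with no decreasing subsequence of length $k+1$ (see~\cite{br}). We know of no earlier explicit basis of trace monomials valid for all $k$, $r$ and all degrees.

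\begin{example}
The cuts of $x_1x_1x_2$ have futures $112\cdots<121\cdots<211\cdots$ and pasts $211\cdots>121\cdots>112\cdots$. They cross mutually, so $\tr(X_1^2X_2)$ is excluded when $k=2$. The basis in this degree consists of $(\tr X_1)^2\tr X_2$, $\tr(X_1^2)\tr X_2$ and $\tr X_1\tr(X_1X_2)$.
\end{example}

Let $V_\lambda$ be the irreducible $G$-module with highest weight $\lambda$ and let $\mathrm{sp}_\lambda$ be its character. Both are taken to be zero if $\lambda$ has more than $k$ rows.

\begin{corollary}\label{cor:enum}
The generating function of $(k+1)$-noncrossing diagrams on $\Sigma$ is rational, and
\begin{equation}\label{eq:enum}
\sum_{\cro(D)\leq k}\prod_i z_i^{d_i(D)}\prod_p y_p^{e_p(D)}
=\int_{\mathrm{USp}(2k)}\frac{\prod_{i}\sum_\lambda z_i^{|\lambda|}\,\mathrm{sp}_\lambda(U)^2}{\prod_p\det(1-y_pU)}\,dU.
\end{equation}
Suppose that $r\geq2$ and put $s=2km+k(2k+1)(r-1)$. Then $\Theta(n^s)$ of these diagrams have $|D|\leq n$, and each contains at most $s$ distinct arcs and primitive closed curves.
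\end{corollary}

The last bound is the analogue for surfaces of the theorem of Capoyleas and Pach~\cite{cp} on chords of a polygon.

The paper has three further sections. In Section~\ref{sec:knuth} we encode diagrams by Knuth classes of matchings, which bounds the number of $(k+1)$-noncrossing diagrams from above. In Section~\ref{sec:proof} we prove by a straightening algorithm that they span $R$, and deduce the results above. Section~\ref{sec:final} lists some open problems.

\section{Via Knuth moves on matchings}\label{sec:knuth}

\subsection{Knuth classes}
For a permutation $\sigma$, let $\kappa_i\sigma=\sigma$ if $\sigma(i-1),\sigma(i),\sigma(i+1)$ is monotone. Otherwise, let $\kappa_i\sigma$ be obtained by exchanging the largest and the smallest of these three entries, which are then adjacent. Write $P(\sigma)$ and $Q(\sigma)$ for the {\em transposes} of the Robinson--Schensted insertion and recording tableaux. We recall the following from~\cite{ha} and~\cite[Chapter 7]{st}.

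\begin{Fact}\label{fact:rs}
We have $P(\sigma^{-1})=Q(\sigma)$. There are involutions $\delta_i$ on standard tableaux such that $P(\kappa_i\sigma)=P(\sigma)$ and $Q(\kappa_i\sigma)=\delta_iQ(\sigma)$. Together they act transitively on the standard tableaux of each shape.
\end{Fact}

In this section, a {\em matching} is a perfect matching of finitely many points on a circle. The points are divided into intervals called {\em blocks}, and no chord joins two points of the same block.

Number the points of a block $B$ clockwise, and number their partners clockwise starting from $B$. This defines a permutation $\sigma_B$, in which two chords cross exactly when they form an increasing pair. Put $P_B=P(\sigma_B)$ and $Q_B=Q(\sigma_B)$, and let $\lambda_B$ be their shape.

\begin{Def}[Move, class]
The {\em move} at the points $i-1,i,i+1$ of a block $B$ applies $\kappa_i$ to $\sigma_B$, keeping the set of partners of $B$ and all other chords fixed. A {\em class} is an equivalence class of matchings under moves.
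\end{Def}

\begin{lemma}\label{lem:moves}
\begin{enumerate}
\item A move in $B$ fixes $P_B$, and fixes $Q_C$ for every block $C\neq B$. It either fixes $P_C$ or applies $\delta_j$ to it. The latter happens only if its three points are the partners $j-1,j,j+1$ of $C$.
\item Moves preserve the crossing number.
\item The map $M\mapsto(Q_B)_B$ is a bijection from a class onto the set of all tuples of standard tableaux of shapes $(\lambda_B)_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a nontrivial move at a triple $T\subseteq B$, and name its three chords by their endpoints outside $B$. The move exchanges the adjacent endpoints in $T$ of two chords $\alpha$ and $\beta$. The outer endpoint of the third chord $\varepsilon$ lies between those of $\alpha$ and $\beta$.

(1) If at most one of $\alpha,\beta$ ends in $C$, then $\sigma_C$ does not change. If both do, so does $\varepsilon$, since $C$ is an interval. In that case $\sigma_C^{-1}$ undergoes some $\kappa_j$, and Fact~\ref{fact:rs} applies.

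(2) Only the pair $\alpha,\beta$ changes between crossing and noncrossing. The chord $\varepsilon$ crosses exactly one of them, say $\alpha$, and it crosses every chord that crosses both. So in any set of mutually crossing chords containing $\alpha$ and $\beta$, we may replace $\beta$ by $\varepsilon$.

(3) Surjectivity follows from (1) and Fact~\ref{fact:rs}. For injectivity, we first show that moves at triples $T,T'$ in different blocks commute. Let $X$ and $X'$ be the sets of points outside $T\cup T'$ that are matched to $T$ and to $T'$, respectively. Neither move changes these sets, and neither depends on the position of a point of $X$ relative to a point of $X'$. Discard all other points. In each of the two arcs between $T$ and $T'$, slide the points of $X'$ toward $T$ and those of $X$ toward $T'$. Now every chord joins the interval $T\cup X'$ to the interval $T'\cup X$. The two moves act on the resulting permutation through $Q$ and through $P$ respectively, so they commute.

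Suppose that a sequence of moves leaves every $Q_B$ unchanged. Sort the moves by block. By (1), the moves in $B$ together fix $P_B$ and $Q_B$. Hence they fix $\sigma_B$, and so they fix the matching.
\end{proof}

To count classes we use the case of the disc. It follows from the initial ideal of the Pfaffian ideal found by Jonsson and Welker~\cite{jw} and the fundamental theorems of invariant theory~\cite{dp}.

\begin{theorem}[\cite{jw,dp}]\label{thm:disc}
Attach vectors $u_1,\dots,u_n\in V$ to $n$ points on a circle. The products $\prod_{ij\in E}\omega(u_i,u_j)$, over the $(k+1)$-noncrossing loopless multigraphs $E$, form a basis of $\C[V^n]^G$.
\end{theorem}

The next lemma is close in spirit to the work of Rubey, Sagan and Westbury~\cite{rsw} on descents.

\begin{lemma}\label{lem:count}
The number of classes with shapes $(\lambda_B)_B$ and crossing number at most $k$ is $\dim\bigl(\bigotimes_BV_{\lambda_B}\bigr)^G$.
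\end{lemma}

\begin{proof}
Take $N$ large, and place $N$ consecutive vertices in each block $B$, with a set $y_B$ of $N$ variables recording their degrees. Let $H$ be the generating function of $(k+1)$-noncrossing multigraphs with no {\em inner} edge, meaning no edge within a block.

Split each vertex of such a graph into consecutive points, so that its edges do not cross one another. We get a matching with the same crossing number. We also get a weakly increasing labelling of each block by $1,\dots,N$, which increases strictly wherever two adjacent chords cross, that is, at the descents of $Q_B$. This construction is bijective. Lemma~\ref{lem:moves} and the quasisymmetric expansion of Schur functions~\cite[Theorem 7.19.7]{st} give
\begin{equation}\label{eq:H}
H=\sum_{\text{classes with }\cro\leq k}\ \prod_Bs_{\lambda_B}(y_B).
\end{equation}

Next, let $S$ be the polynomial ring in the vectors at all vertices, and let $J$ be its ideal generated by the $\omega(u_i,u_j)$ with $i,j$ in the same block. Since $G$ is reductive, $J^G$ is spanned by the graphs with an inner edge.

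Given a $(k+1)$-crossing in such a graph, the vanishing of the Pfaffian on its $2k+2$ vertices rewrites the graph in terms of graphs of smaller total Euclidean length. These still have an inner edge. Indeed, if an inner edge belongs to the crossing, then its block contains at least $k+2$ of the $2k+2$ vertices. So $J^G$ is spanned by the $(k+1)$-noncrossing graphs with an inner edge. By Theorem~\ref{thm:disc}, $H$ is the Hilbert series of $(S/J)^G$.

Finally, Weyl's description of traceless tensors~\cite[\S17.3]{fh} gives
$$
S/J\cong\bigotimes_B\bigoplus_\lambda V_\lambda\otimes\mathbb{S}_\lambda(\C^N),
$$
where $\mathbb{S}_\lambda$ is the Schur functor. Comparing coefficients of Schur functions with~\eqref{eq:H} proves the lemma.
\end{proof}

\subsection{The matching of a diagram}
We now associate a matching with a diagram $D$ by sorting its passages according to their ends. This way of sorting goes back to Gessel and Reutenauer~\cite{gr}.

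Orient each arc and each primitive closed curve. Replace every line of $D$ by a bundle of as many chords as its multiplicity, and separate coinciding endpoints by the following rules.
\begin{itemize}
\item If the powers of a primitive closed curve $\gamma$ in $D$ have exponents $\mu_1\geq\mu_2\geq\cdots$, then each bundle of $\gamma$ consists, from left to right, of groups of $\mu_1,\mu_2,\dots$ chords. Two of its chords cross exactly when they are in the same group.
\item Chords that share a finite end do not cross.
\end{itemize}
The resulting system of chords is $F$-invariant. Let $M(D)$ consist of the chords whose lines pass through $\Delta$. It has one block $B_h$ for each gate $h$, formed by the points whose ends lie in $[h]$. We write $\sigma_h,P_h,Q_h,\lambda_h$ for the data of this block. The crossing number of $M(D)$ is $\cro(D)$. For a marked point $p$, the shape $\lambda_p$ is a single row of length $e_p(D)$.

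For a side $h$, translation by $h^{-1}$ maps the complement of $[h]$ onto $[h^{-1}]$, and maps $[h]$ onto the complement of $[h^{-1}]$. Therefore $\sigma_{h^{-1}}=\sigma_h^{-1}$, and
\begin{equation}\label{eq:glue}
Q_{h^{-1}}=P_h.
\end{equation}
Moreover, if the $j$-th partner of $B_h$ lies at the end $\xi$, then the $j$-th point of $B_{h^{-1}}$ lies at $h^{-1}\xi$.

\begin{theorem}\label{thm:inj}
A diagram $D$ is determined by the class of $M(D)$.
\end{theorem}

\begin{proof}
The {\em $L$-label} of a point of $M(D)$ consists of the first $L$ gates of its end, or of the whole end if that is shorter. An {\em $L$-move} is a move at three points with equal $L$-labels. Write $D\equiv_LD'$ if $M(D)$ and $M(D')$ have the same sequence of $L$-labels and are connected by $L$-moves. Suppose that the two matchings are in the same class, so that $D\equiv_1D'$. We show by induction that $D\equiv_LD'$ for all $L$.

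Assume $D\equiv_LD'$ and let $h$ be a side. An $L$-move does not change the sequence of $L$-labels of the partners of $B_h$. By the remark after~\eqref{eq:glue}, the two matchings therefore have the same $(L+1)$-labels on $B_{h^{-1}}$.

By Lemma~\ref{lem:moves}(1), the tableaux $P_h$ of the two matchings are related by involutions $\delta_j$ for which the partners $j-1,j,j+1$ of $B_h$ have equal $L$-labels. By~\eqref{eq:glue}, their tableaux $Q_{h^{-1}}$ are related by involutions $\delta_j$ for which the points $j-1,j,j+1$ of $B_{h^{-1}}$ have equal $(L+1)$-labels. Perform the corresponding $(L+1)$-moves on $M(D)$, for every side in turn. The result is in the class of $M(D')$ and has the same tableaux $Q$ as $M(D')$, because the blocks of marked points have one-row shapes. By Lemma~\ref{lem:moves}(3) it equals $M(D')$. Hence $D\equiv_{L+1}D'$.

Now take $L$ so large that distinct ends occurring in $M(D)$ or $M(D')$ have distinct $L$-labels. Regard the sets of points with equal $L$-labels as blocks. The $L$-moves preserve the number of chords between any two such blocks. So $D$ and $D'$ have the same lines with the same multiplicities. The $L$-moves also preserve the shape of each such block. At an end of a primitive closed curve, this shape has columns of lengths $\mu_1,\mu_2,\dots$. Thus the exponents agree as well, and $D=D'$.
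\end{proof}

By~\eqref{eq:glue} we have $\lambda_{x_i}=\lambda_{x_i^{-1}}$. Theorem~\ref{thm:inj} and Lemma~\ref{lem:count} now show that the number of diagrams with $\cro(D)\leq k$ and given degrees $(d,e)$ is at most
\begin{equation}\label{eq:bound}
N_k(d,e)=\sum_{\lambda^1\vdash d_1,\dots,\lambda^r\vdash d_r}\dim\Bigl(\bigotimes_i(V_{\lambda^i}\otimes V_{\lambda^i})\otimes\bigotimes_pV_{(e_p)}\Bigr)^G.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $R_n$ be the space of elements of $R$ of total degree at most $n$ in the matrix entries and the vector coordinates. By the Peter--Weyl theorem, the functions of degree at most $d$ on $G$ form the module $\bigoplus_{|\lambda|\leq d}V_\lambda\otimes V_\lambda$. Also $\mathrm{Sym}^eV=V_{(e)}$. Hence
$$
\dim R_n=\sum_{|d|+|e|\leq n}N_k(d,e).
$$
In view of the bound~\eqref{eq:bound}, Theorem~\ref{thm:main} follows from the next result.

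\begin{theorem}\label{thm:span}
The functions $f_D$ with $|D|\leq n$ and $\cro(D)\leq k$ span $R_n$.
\end{theorem}

\subsection{Reconnections}
By reductivity and the first fundamental theorem, $R_n$ is spanned by all the $f_D$ with $|D|\leq n$. We must rewrite each of them in terms of $(k+1)$-noncrossing diagrams of no larger size.

We may assume that each marked point is used exactly once. Indeed, we can split a marked point into consecutive points, one for each arc end at it, and identify their vectors again afterwards. This identification sends each $f_E$ to zero or to the function of a diagram whose crossing number is at most $\cro(E)$. From now on, therefore, distinct lines of $D$ have no common end.

Identify $V\otimes V$ with $\mathrm{End}(V)$ by $(u\otimes u')(z)=\omega(u',z)u$. Each letter $h$ of $D$ gives a tensor $\rho(h)$ with two {\em slots}, placed at the gates $h$ and $h^{-1}$. Each marked point $p$ gives a vector $v_p$ with one slot. List the slots with the marked points first and with the two slots of each letter adjacent. The passages of $D$ form a pairing of the slots.

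For any pairing $(s_1,s_2),(s_3,s_4),\dots$ of the slots, contract each pair with $\omega$ and multiply by the sign of the permutation $s_1s_2s_3\cdots$. The pairing assembles the letters into arcs $(p_i,w_i,q_i)$ and closed words $w$, and the signed contraction equals
\begin{equation}\label{eq:sign}
\sgn(p_1q_1p_2q_2\cdots)\prod_i\omega(v_{p_i},\rho(w_i)v_{q_i})\prod_w\bigl(-\tr\rho(w)\bigr).
\end{equation}
To see this, note that exchanging the two slots of $\rho(h)$ turns it into $-\rho(h^{-1})$, and that moving both slots together is an even permutation. So we may suppose that the letters are listed in the order in which they are traversed. Each closed word then contributes the sign $-1$ of a cycle of even length.

Expression~\eqref{eq:sign} depends only on the resulting diagram $E$. We denote it by $\langle E\rangle$; it equals $\pm f_E$.

Select $K>k$ passages of $D$. For each pairing $\tau$ of their $2K$ slots, let $D_\tau$ be obtained by reconnecting these slots according to $\tau$. The signed sum over $\tau$ is an alternating $2K$-form on $V$, and so it vanishes:
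\begin{equation}\label{eq:pf}
\sum_\tau\langle D_\tau\rangle=0.
\end{equation}
If $\tau$ joins two slots at the same gate, then a factor $hh^{-1}$ cancels, and $\langle D_\tau\rangle$ is a scalar multiple of $\langle E\rangle$ for a diagram with $|E|<|D|$. Otherwise we call $\tau$ {\em proper}. In that case all words of $D_\tau$ are reduced and $|D_\tau|=|D|$.

\subsection{The straightening algorithm}
A {\em test interval} is an interval of ends that is a finite union of cylinders. For a test interval $I$, let $n_I(D)$ be the number of lifts of $D$ with exactly one end in $I$. This number is finite.

The numbers $n_I(D)$ determine the lines of $D$ and their multiplicities. Indeed, let $X$ and $Y$ be disjoint cylinders and let $Z$ be the interval from $X$ to $Y$. The number of lifts joining $X$ to $Y$ is
$$
\tfrac12\bigl(n_{X\cup Z}+n_{Z\cup Y}-n_Z-n_{X\cup Z\cup Y}\bigr),
$$
and we can shrink $X$ and $Y$ around the two ends of any line.

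For diagrams of equal size, write $E\prec D$ if $n_I(E)\leq n_I(D)$ for all $I$, and either some inequality is strict or $E$ has more curves than $D$. This is a strict partial order on a finite set.

It is a familiar principle that smoothing crossings does not increase intersection numbers (see~\cite{nc}). The difficulty here is that a clique may overlap its own translates, so that reconnecting one passage alters the continuation of another. The clique must therefore be chosen with care. Suppose that $K=\cro(D)>k$. The algorithm has the following steps.

\begin{enumerate}
\item Choose an $F$-invariant total order on the lines of $D$. To obtain one, take a total order on $F$ that is invariant on both sides~\cite[Chapter 3]{cr}. The lines of an arc correspond to the elements of $F$, with $F$ acting by left multiplication. The lines of a primitive closed curve $\gamma$ correspond to the conjugates of $\gamma$, with $F$ acting by conjugation. This orders each orbit, and we place the orbits one after another.
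\item Order the finite sets of lines: of two sets, the {\bf larger} is the one containing the largest line of their symmetric difference. Let $A$ be the {\bf least} clique of weight $K$ all of whose lines pass through $\Delta$.
\item For each primitive closed curve $\gamma$ with a line in $A$, fix one copy of its highest power $\gamma^j$ in $D$. Each line of $\gamma$ in $A$ gives $j$ passages of this copy, and each line of an arc in $A$ gives one passage. Select these $K$ passages and apply~\eqref{eq:pf}.
\end{enumerate}

In Lemma~\ref{lem:smooth} below we prove that $n_I(D_\tau)\leq n_I(D)$ for every proper $\tau$ and every test interval $I$. Granting this, we can finish the proof.

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Let $\tau$ be proper. If $n_I(D_\tau)<n_I(D)$ for some $I$, then $D_\tau\prec D$. Otherwise $D_\tau$ and $D$ have the same lines with the same multiplicities. Since only one power $\gamma^j$ of each primitive closed curve has been cut, $D_\tau$ arises from $D$ by replacing each such power by powers of $\gamma$ whose exponents sum to $j$. So either $D_\tau=D$, or $D_\tau$ has more curves and $D_\tau\prec D$.

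At least one $\tau$ gives $D_\tau=D$, and all terms of~\eqref{eq:pf} have coefficient $+1$. Thus a positive multiple of $\langle D\rangle$ is a linear combination of terms $\langle E\rangle$ with $|E|<|D|$ or $E\prec D$. Induction on $|D|$, and then on $\prec$, completes the proof.
\end{proof}

\subsection{Two technical lemmas}
We keep $D$, $K$ and $A$ as in the algorithm. The exchange in the first proof is the one behind Dilworth's lattice of maximum antichains~\cite{di}.

\begin{lemma}\label{lem:align}
Let $g\neq1$ and $a\in A\cap gA$. Orient $a$ from $\Delta$ toward $g\Delta$, and let $I$ be an interval that contains the head of $a$ but not its tail. If some line of $A$ has both ends in $I$, then so does some line of $gA$.
\end{lemma}

\begin{proof}
Put $A'=gA$. Since the order on lines is invariant, $A'$ is the least clique of weight $K$ through $g\Delta$.

A line that crosses $a$ has one end on each side of $a$. For two such lines $b$ and $c$ of $D$, say that $c$ is {\em ahead} of $b$ if, on both sides, its end is nearer to the head of $a$. This is a partial order, and two lines cross exactly when they are incomparable. Define
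\begin{align*}
X&=\{b\in A: b\text{ is ahead of some line of }A'\},\\
Y&=\{c\in A': \text{some line of $A$ is ahead of }c\}.
\end{align*}
Then $X\cap A'=Y\cap A=\emptyset$.

The set $A_1=(A\setminus X)\cup Y$ is a clique. Indeed, let $b\in A\setminus X$ and $c\in Y$. The line $b$ is not ahead of $c$, because $b\notin X$. Nor is $c$ ahead of $b$, since otherwise some line of $A$ would be ahead of $b$. In the same way, $A_1'=(A'\setminus Y)\cup X$ is a clique. The weights of $A_1$ and $A_1'$ sum to $2K$, so both equal $K$.

We claim that every $c\in Y$ passes through $\Delta$. If not, both ends of $c$ lie in one cylinder $[h]$, where $h$ is a side. As $c$ passes through $g\Delta$, the word $g$ begins with $h$. So $[h]$ contains the head of $a$ but not its tail. Then every line ahead of $c$ has both ends in $[h]$. This is impossible, since one such line belongs to $A$. By symmetry, every $b\in X$ passes through $g\Delta$. Hence $A_1$ passes through $\Delta$ and $A_1'$ passes through $g\Delta$.

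Suppose that $X\cup Y$ is nonempty, and consider its largest line in the total order of step (1). If this line is in $X$, then $A_1$ is less than $A$. If it is in $Y$, then $A_1'$ is less than $A'$. Both cases contradict minimality, so $X=Y=\emptyset$.

Now let $b\in A$ have both ends in $I$. If $b\in A'$ we are done. Otherwise $b$ fails to cross some $c\in A'$, because $A'$ has maximum weight. Both $b$ and $c$ cross $a$, and $X$ is empty, so $c$ is ahead of $b$. Therefore both ends of $c$ lie in $I$.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $\tau$ is proper, then $n_I(D_\tau)\leq n_I(D)$ for every test interval $I$.
\end{lemma}

\begin{proof}
Curves with no selected passage contribute equally to both sides, so we discard them. If $A$ consists of one line, then a proper $\tau$ only permutes parallel strands of some $\gamma^K$, and no $n_I$ changes. So assume that $A$ has at least two lines.

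Work in the universal cover. A lift of $D$ along a line $a$ is cut in $g\Delta$ exactly when $a\in gA$. The cuts divide the lifts into {\em pieces}. Each piece joins two elements of $F$, or an element of $F$ and a finite end. The lifts of $D_\tau$ are made of the same pieces, and each piece is used once.

Color an end {\bf black} if it lies in $I$. Color $g\in F$ black if some line of $gA$ has both ends in $I$. Color everything else {\bf white}. Note that if some line of $gA$ has both ends outside $I$, then $g$ is white, since that line crosses no line with both ends in $I$.

We first show that if $g$ has a long enough common prefix with an infinite end $\xi$, then $g$ and $\xi$ have the same color. Choose a cylinder $[u]$ containing $\xi$ that lies in $I$ or in its complement. Two distinct lines of $A$ share only finitely many discs, so the number of discs shared by two lines of $gA$ is bounded independently of $g$. If $g$ begins with $u$ and is long enough, then at most one line of $gA$ can run from $g\Delta$ out of $[u]$. Some other line of $gA$ has both ends in $[u]$, which gives the assertion.

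Call a piece {\em mixed} if its two extremities have different colors. By the preceding paragraph, every lift of $D_\tau$ with exactly one end in $I$ contains a mixed piece. It remains to show that there are at most $n_I(D)$ mixed pieces.

A lift of $D$ with both ends in $I$ meets only black elements, and a lift with neither end in $I$ meets only white ones. Consider a lift with exactly one end in $I$, oriented toward that end. Let it be cut in $g\Delta$ and later in $g'\Delta$. Lemma~\ref{lem:align}, applied to $g^{-1}g'$ and the interval $g^{-1}I$, shows that $g'$ is black whenever $g$ is. So this lift contains at most one mixed piece, as required.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Enumeration and necklaces}
The proof shows that the bound~\eqref{eq:bound} is attained in every degree. In particular, $D\mapsto M(D)$ induces a bijection from diagrams to the classes in which opposite sides have equal shapes and marked points have one-row shapes. This bijection preserves the crossing number.

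\begin{proof}[Proof of Corollary~\ref{cor:enum}]
Formula~\eqref{eq:enum} is the generating function of the numbers $N_k(d,e)$, written by means of the orthogonality of characters. It is the Hilbert series of the $G$-invariants in the finitely generated graded algebra $(\operatorname{gr}\C[G])^{\otimes r}\otimes\C[V^m]$, and is therefore rational.

If $r\geq2$, a generic $\rho$ is irreducible, so a generic orbit is closed and has finite stabilizer. Thus $R$ has Krull dimension $(r-1)\dim G+2km=s$, and $\dim R_n=\Theta(n^s)$. Finally, consider the distinct arcs and primitive closed curves of a $(k+1)$-noncrossing diagram. Every multiset formed from them is again $(k+1)$-noncrossing. By Theorem~\ref{thm:main} their functions are algebraically independent, so there are at most $s$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neck}]
Take $m=0$ and the surface whose gates are, in clockwise order, $x_1,\dots,x_r,x_r^{-1},\dots,x_1^{-1}$. Necklaces are then the closed curves given by positive words. Futures appear clockwise in lexicographic order and pasts in the reverse order, so the two definitions of $\cro$ agree.

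The products $\prod_{w\in D}(-\tr w(X_1,\dots,X_r))$ span the invariants. They satisfy~\eqref{eq:pf} with the sum restricted to the $K!$ pairings that join incoming slots to outgoing slots, because $\bigwedge^K\C^k=0$ (see~\cite{pr}). These pairings are proper and yield necklaces. So the straightening algorithm shows that the products with $\cro(D)\leq k$ span.

The matching $M(D)$ joins the positive sides to the negative sides, and thus defines a single permutation. Let $\lambda(D)$ be its shape, transposed as before. By Schensted's theorem, $\lambda(D)$ has $\cro(D)$ rows and $\nes(D)$ columns. Moves preserve this shape, by Fact~\ref{fact:rs}.

Apply the argument for~\eqref{eq:H} to the multigraphs that join positive sides to negative sides and have shape $\lambda$. These are matrices of nonnegative integers. By the RSK correspondence, their generating function is
$$
s_\lambda(y_{x_1},\dots,y_{x_r})\,s_\lambda(y_{x_1^{-1}},\dots,y_{x_r^{-1}}).
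$$
Hence the number of such classes with shape $\mu^i$ at both $x_i$ and $x_i^{-1}$, for each $i$, is the square of the Littlewood--Richardson coefficient $c^\lambda_{\mu^1\cdots\mu^r}$. By Theorem~\ref{thm:inj}, the number of $D$ with content $d$ and $\lambda(D)=\lambda$ is at most
\begin{equation}\label{eq:lr}
\sum_{\mu^1\vdash d_1,\dots,\mu^r\vdash d_r}\bigl(c^\lambda_{\mu^1\cdots\mu^r}\bigr)^2.
\end{equation}
By the Cauchy formula, the space of invariants of multidegree $d$ has the same dimension as $\bigoplus_{\mu^i\vdash d_i}\mathrm{End}_{\GL(k)}\bigl(\bigotimes_i\mathbb{S}_{\mu^i}\C^k\bigr)$. This dimension is the sum of~\eqref{eq:lr} over all $\lambda$ with at most $k$ rows. So our spanning set is a basis, and the bound~\eqref{eq:lr} is attained for every $\lambda$. Since~\eqref{eq:lr} is unchanged when $\lambda$ is transposed, $\cro$ and $\nes$ have a symmetric joint distribution.
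\end{proof}

\section{Final remarks, open problems}\label{sec:final}

Our proof needs $\Sigma$ to have a boundary, since the count in Section~\ref{sec:knuth} uses a free fundamental group. The statement itself makes sense without one.

\begin{Prob}
Does Theorem~\ref{thm:main} hold for closed surfaces of genus at least two?
\end{Prob}

Pilaud and Santos~\cite{pis} proposed studying multitriangulations of surfaces. Corollary~\ref{cor:enum} bounds the number of their arcs from above, but does not decide whether the bound is always reached.

\begin{Prob}
Suppose that $r\geq2$ and that every boundary component has a marked point. Does every maximal $(k+1)$-noncrossing set of arcs have exactly $2km+k(2k+1)(r-1)$ members?
\end{Prob}

In the disc, set partitions are singled out among diagrams by allowing at each point at most one arc to the left and one to the right. The identity of Lin and Kim~\cite{lk} depends on this linear order.

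\begin{Prob}
Is there a notion of usual and enhanced $k$-noncrossing partitions on a surface for which the Euler transformation identity, refined by the number of blocks, remains true?
\end{Prob}

\end{document}
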